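\documentclass[a4paper]{article}

\usepackage{amssymb, times, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\V{\mathsf{V}}
\def\C{\mathsf{C}}
\def\restr{\mathbin{\restriction}}
\def\im{\mathop{\mathrm{im}}}
\def\di#1{\langle #1\rangle}
\def\then{\mathbin{;}}
\def\chk{\mathit{check}}
\def\tick{\mathit{tick}}

\title{Canonical axiomatisations with auxiliary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every recursively axiomatisable canonical variety of boolean algebras with finitely many operators is the class of subreducts of a variety defined by one canonical equation. The classes that arise in this way are exactly the recursively axiomatisable canonical quasivarieties. So for all such classes, bare canonicity can be removed by adding finitely many unary operators. We also show that $\mathrm{P}\neq\mathrm{NP}$ if and only if there is a canonical equation whose finite atom structures cannot be recognised in polynomial time. The proofs use a term that detects, in a canonical extension, the elements of the original algebra.
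\end{abstract}

\section{Introduction}

Every boolean algebra with operators (BAO) embeds in its \emph{canonical extension}, the algebra of all sets of its ultrafilters \cite{JT51}. A class of BAOs is \emph{canonical} if it contains the canonical extensions of its members, and a sentence is canonical if the class of BAOs that it defines is. Many completeness theorems of modal and algebraic logic amount to saying that a certain variety is canonical. Usually they are proved by inspecting the axioms one at a time.

This cannot always be done. Hodkinson and Venema \cite{HV05} found canonical varieties, among them the representable relation algebras, whose first-order axiomatisations all have infinitely many non-canonical members. Such varieties are called \emph{barely canonical}. Goldblatt and Hodkinson \cite{GH07} showed that the McKinsey--Lemmon logic is of this kind. Bulian and Hodkinson \cite{BH13} did the same for the representable cylindric, diagonal-free, polyadic and polyadic equality algebras of each finite dimension $n\geq3$, and asked for a more general method of establishing the property.

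In these examples, an axiom survives in a canonical extension only because ever stronger axioms hold in the original algebra. It is natural to ask whether this is a separate source of canonicity, beyond the reach of any single axiom, or whether the signature is merely too poor to state the right axiom. We show that the second alternative holds, for all canonical varieties that have an effective description. Recall that a \emph{subreduct} of an algebra is a subalgebra of a reduct of it. We prove that
\begin{quote}
\emph{a class of BAOs of finite signature is a recursively axiomatisable canonical quasivariety if and only if it is the class of subreducts of a variety defined by a single canonical equation, using finitely many additional unary operators.}
\end{quote}
This is Theorem~\ref{thm:main}. In logical terms, every recursively enumerable canonical modal logic has a conservative extension axiomatised by one canonical formula. Nothing is assumed about \emph{why} the class is canonical. In particular, it need not be generated by an elementary class of atom structures. One lesson for the question in \cite{BH13} is that a criterion for bare canonicity cannot rest on properties, such as undecidability or failure of elementary generation, that pass from a variety to its conservative expansions.

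Our second theorem shows that canonical equations are nearly as expressive as arbitrary ones on finite structures as well. After padding that is superpolynomial by as small a computable margin as we like, any equation can be replaced by a canonical one (Theorem~\ref{thm:finite}). Hence, unless $\mathrm{P}=\mathrm{NP}$, there is a canonical equation whose validity in a finite atom structure cannot be tested in polynomial time.

The models for the first theorem are the results of Kleene \cite{Kle52} and Craig and Vaught \cite{CV58} on finite axiomatisability with extra predicates, and Higman's embedding theorem \cite{Hig61}. Bergstra and Tucker \cite{BT87} proved related results on equational specifications with hidden functions. These works are not concerned with canonicity. In algebraic logic, pairing operations have long been used to force representability by finitely many axioms \cite{TG87}, but that method relies on a first-order description of the representations. Such a description need not exist in our setting. Fine \cite{Fin75} proved that elementarily determined modal logics are canonical, and Goldblatt, Hodkinson and Venema \cite{GHV04,GHV03} refuted the converse. Their examples have infinitely many axioms, and our theorem turns them into examples with one (Corollary~\ref{cor:fine}). The closest result to our second theorem is due to Takahashi \cite{Tak26}, who showed that the finite frames of a finitely axiomatisable, elementarily determined modal logic form a class in $\mathrm{AC}^0$. We will see that canonicity gives no such bound.

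Here is the idea of the proof. Sahlqvist equations can describe the run of a counter machine that prints the axioms of a variety $\V$. They can also divide an atom structure into infinitely many copies of itself, one for each instant of the run. A single set $Q$ can then record the values of all the subterms of an axiom. One further equation says that if $Q$ records the values correctly up to a given time, then the axiom printed at that time comes out true. This yields a finite axiomatisation, but there is no reason for it to be canonical. An ultrafilter structure has non-standard times, at which the machine prints nonsense, and the last equation must hold there too, for arbitrary sets $Q$ of ultrafilters.

We repair this by weakening the equation with a \emph{guard}. At time $t$, the guard says that for every list of $t$ points there is a point coding the division of the list into members and non-members of $Q$. At a standard time this is true of every $Q$, so nothing is lost. At a non-standard time, compactness provides a `list' whose entries are \emph{all} the ultrafilters. A point coding its division exhibits both $Q$ and its complement as closed sets, so $Q$ belongs to the original algebra, where the equation is known to hold. Thus the canonicity of $\V$ deals with the standard times, and the guard deals with the rest. The strategy of treating a finite case directly and an infinite case by a limit point is familiar from \cite{GHV04}. The encoding of counter machines in modal logic is also standard: see \cite[Chapter 16]{CZ97}.

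\paragraph{Layout of paper}
Section~\ref{sec:baos} collects what we need about duality and Sahlqvist equations. In Section~\ref{sec:machines} we describe counter machines inside atom structures. Section~\ref{sec:systems} introduces the structures in which axioms are evaluated, and Section~\ref{sec:ufs} examines the guard in ultrafilter structures. The two theorems and their corollaries are proved in Section~\ref{sec:apps}, and Section~\ref{sec:end} discusses what remains open.

\paragraph{Notation}
Structures and their domains are written alike, and $n=\{0,\ldots,n-1\}$. The $L$-reduct of $\A$ is $\A\restr L$. For a binary relation $R$ we put $R(w)=\{w'\mid wRw'\}$, and $R[Q]=\bigcup_{w\in Q}R(w)$. We write $R\then R'$ for relational composition, with $R$ applied first, and $f\circ g$ for composition of functions, with $g$ applied first. A class is \emph{recursively axiomatisable} if it has a recursively enumerable set of axioms.

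\section{Algebras with operators}\label{sec:baos}

The material in this section is standard, and can be found in \cite[Chapter 5]{BRV01}.

\subsection{Atom structures and canonicity}

All signatures are finite and contain the boolean symbols $+,-,0,1$. The remaining symbols are called \emph{operators}, and those of arity zero are \emph{constants}. We use $\cdot$, $\to$, $\leftrightarrow$ and $\leq$ as the usual abbreviations. An \emph{$L$-BAO} is a boolean algebra on which each operator of $L$ is normal and additive in each argument. Equations are always interpreted in BAOs. A finite set of equations and inequalities is equivalent to a single equation $\tau=1$.

An \emph{$L$-atom structure} $W$ has a $(k+1)$-ary relation for each $k$-ary operator. Its \emph{complex algebra} $W^+$ is the power set of $W$, with the operators induced by these relations. For unary operators we use modal notation. If $R$ is the relation, then the operator and its dual are
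\[
\di RQ=\{w\mid R(w)\cap Q\neq\emptyset\},\qquad [R]Q=-\di R{-Q}=\{w\mid R(w)\subseteq Q\}.
\]

The ultrafilters of a BAO $\A$ form an atom structure $\A_+$, and the canonical extension of $\A$ is $\A^\sigma=(\A_+)^+$. We give $\A_+$ its Stone topology, which is compact and Hausdorff, and identify $\A$ with the subalgebra of $\A^\sigma$ consisting of the clopen sets. Every relation of $\A_+$ is closed in the product topology. Forming canonical extensions commutes with taking reducts, and preserves embeddings and surjective homomorphisms.

\subsection{Sahlqvist conditions}

A term is \emph{positive} (\emph{negative}) if each occurrence of a variable in it lies under an even (odd) number of complementations. A \emph{Sahlqvist inequality} is one of the form $\sigma\leq\tau$, where $\tau$ is positive, and $\sigma$ is built by $+$, $\cdot$ and operators from negative terms and terms $[R_1]\ldots[R_k]x$, for $k\geq0$ and $x$ a variable. Variable-free terms count as both positive and negative. Sahlqvist's theorem \cite[Theorem 5.91]{BRV01} says that \emph{every Sahlqvist inequality is canonical}.

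\begin{definition}
A condition on atom structures $W$ is a \emph{Sahlqvist condition} if it is equivalent to the validity in $W^+$ of finitely many Sahlqvist inequalities.
\end{definition}

So if $\A$ satisfies the inequalities, then $\A_+$ satisfies the condition. When we list an inequality among conditions on $W$, we mean that it is valid in $W^+$. We will use the following further examples.
\begin{enumerate}
\item For a variable-free term $u$, let $u?$ be the identity relation restricted to $u$. So $1?$ is the identity relation. Let $\pi,\pi'$ be built from binary relations of $W$ and relations $u?$ by composition and union. Then $\pi\subseteq\pi'$ is a Sahlqvist condition. It is expressed by $\di\pi x\leq\di{\pi'}x$, where $\di{u?}x=u\cdot x$, $\di{\pi_1\then\pi_2}x=\di{\pi_1}\di{\pi_2}x$ and $\di{\pi_1\cup\pi_2}x=\di{\pi_1}x+\di{\pi_2}x$.
\item `$R$ is a partial function', `$R$ is a total function' and `$R$ is an equivalence relation' are Sahlqvist conditions.
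\end{enumerate}

\subsection{Master relations}

\begin{definition}
A binary relation $\nabla$ of an atom structure is a \emph{master relation} if it is an equivalence relation and $f(x_1,\ldots,x_k)\leq\di\nabla x_i$ for every operator $f$ and $1\leq i\leq k$. This is a Sahlqvist condition.
\end{definition}

\begin{lemma}\label{lem:master}
Suppose that $\nabla$ is a master relation of $\A_+$. Then there are homomorphic images $\A_i$ ($i\in I$) of $\A$ such that $\nabla$ is the universal relation on each $(\A_i)_+$, $\A$ embeds in $\prod_i\A_i$, and $\A^\sigma\cong\prod_i\A_i^\sigma$.
\end{lemma}

\begin{proof}
No tuple in a relation of $\A_+$ meets two $\nabla$-classes, so $\A_+$ is the disjoint union of its $\nabla$-classes $W_i$ ($i\in I$). Each $W_i$ is a closed generated substructure. By duality, it is the ultrafilter structure of the image $\A_i$ of $\A$ under the homomorphism $a\mapsto a\cap W_i$. The claims follow.
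\end{proof}

\section{Machines}\label{sec:machines}

\subsection{Definitions}

\begin{definition}
A \emph{machine} $M$ has finitely many states, including an initial state $q_0$, and finitely many counters, numbered from $0$. Counters hold natural numbers, and start at zero. Each state has one instruction, of one of the following forms:
\begin{enumerate}
\item add one to counter $j$ and go to state $q'$;
\item if counter $j$ is zero, go to $q'$; otherwise subtract one from it and go to $q''$;
\item write the current time in counter $j$ and go to $q'$.
\end{enumerate}
The run of $M$ is infinite. We write $q(t)$ for the state and $n_j(t)$ for the content of counter $j$ at time $t<\omega$. Note that $n_j(t)\leq t$.
\end{definition}

The first two kinds of instruction suffice to compute all recursive functions \cite{Min67}. The third lets a machine refer back to earlier moments of its own run.

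\subsection{Machines in atom structures}

Given $M$, we take a constant $z$ (time zero), a constant $q$ for each state $q$, and unary operators for relations $s$ (successor), $d$ (predecessor) and $c_j$ (one for each counter). With the instruction of a state $q$ we associate one or two \emph{moves}. For the three forms of instruction these are, respectively,
\begin{enumerate}
\item $(q,\;q',\;j,\;c_j\then s)$;
\item $(q\cdot\di{c_j}z,\;q',\;j,\;c_j)$ and $(q\cdot-\di{c_j}z,\;q'',\;j,\;c_j\then d)$;
\item $(q,\;q',\;j,\;1?)$.
\end{enumerate}

\begin{definition}
The \emph{$M$-conditions} are the following Sahlqvist conditions.
\begin{enumerate}
\item[M1.] $s$ is a partial function, $s\then d=(\di s1)?$, and $\di sz=0$.
\item[M2.] Distinct states are disjoint, $z\leq q_0$, and $z?\then c_j=z?$ for each $j$.
\item[M3.] For each move $(u,q',j,\pi)$ we have $u\leq[s]q'$ and, writing $u'$ for $u\cdot\di s1$,
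\[
u'?\then s\then c_j=u'?\then\pi,\qquad u'?\then s\then c_i=u'?\then c_i\quad\text{for }i\neq j.
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:run}
Let $W$ satisfy the $M$-conditions, let $w_0\in z$, and put $w_{t+1}=s(w_t)$ for as long as this is defined. Then each $w_t$ lies in $q(t)$ and in no other state, and $c_j(w_t)=\{w_{n_j(t)}\}$ for every $j$.
\end{lemma}

\begin{proof}
By M1, $w_t\in z$ just when $t=0$, and $d(w_{t+1})=\{w_t\}$. The case $t=0$ of the lemma is M2. Assume the result for $t$, and suppose that $w_{t+1}$ exists. Then $w_t\in\di{c_j}z$ iff $n_j(t)=0$. So $w_t$ lies in the first entry $u$ of the move that $M$ actually makes at time $t$. Applying M3 to this move gives the result for $t+1$. In the case of addition, note that $w_{n_j(t)+1}$ exists because $n_j(t)\leq t$.
\end{proof}

\subsection{Machines that list equations}

Fix a signature $L$. Suppose that some states of $M$ carry a label, which is either a symbol of $L$ (possibly a boolean one) or the word `check'. We say that time $t$ has the label of $q(t)$. Suppose also that whenever $t$ is labelled by a $k$-ary symbol, we have $n_1(t),\ldots,n_k(t)<t$. Then we can define $L$-terms $\tau_t$ by induction:
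\[
\tau_t=\begin{cases}
f(\tau_{n_1(t)},\ldots,\tau_{n_k(t)}),&\text{if $t$ is labelled by a $k$-ary }f\in L,\\
\text{the variable }x_t,&\text{otherwise.}
\end{cases}
\]

\begin{definition}
Such a machine \emph{lists} a variety $\V$ of $L$-BAOs if $\V$ is axiomatised by the equations $\tau_{n_1(t)}=1$, for the times $t$ labelled `check'.
\end{definition}

\begin{lemma}\label{lem:list}
Every recursively axiomatisable variety of $L$-BAOs is listed by some machine.
\end{lemma}

\begin{proof}
The machine enumerates axioms $\tau=1$ for the variety, with repetitions if necessary. Given $\tau$, it visits the distinct subterms of $\tau$ in order of length, and builds a table assigning a time to each of them.

For a variable, it passes through an unlabelled state that writes the current time in counter $0$. For a subterm $f(\sigma_1,\ldots,\sigma_k)$, it first copies the table entries for $\sigma_1,\ldots,\sigma_k$ into counters $1,\ldots,k$. It then passes through a state labelled $f$ that writes the current time in counter $0$. In either case, the content of counter $0$ becomes the table entry for the subterm. Finally, the machine copies the entry for $\tau$ into counter $1$ and passes through a state labelled `check'. The enumeration and the table are handled by unlabelled states, using further counters.

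If the final step happens at time $t$, then $\tau_{n_1(t)}$ is $\tau$ with its variables renamed.
\end{proof}

\section{Evaluation systems}\label{sec:systems}

In this section and the next, $\V$ is a variety of $L$-BAOs listed by a machine $M$.

\subsection{Definitions}

Let $L^*$ consist of $L$, the symbols associated with $M$, and unary operators for new relations $\nabla$, $\iota$, $B$, $K$, $X$, $E$, $H$, $\Lambda$, $P_0$, $P_1$. Their intended meanings are as follows.
\begin{itemize}
\item $\nabla$ is universal, and $\iota$ copies the whole structure onto its part at time zero.
\item $B$ relates a point to all points at the same or an earlier time.
\item Points also code finite lists of points. $K$ relates a point at time $t$ to the lists of length $t$. $X$ relates a list to its extensions by one entry, $E$ relates it to its entries, and $H$ relates it to its last entry.
\item $\Lambda$ relates a list to the ways of writing its set of entries as a union of two sets. These two sets are given by $P_0$ and $P_1$.
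\end{itemize}

\begin{definition}
We define the terms
\[
\lambda(x,y)=\di\Lambda([P_0]x\cdot[P_1]y),\qquad\gamma(x)=[K]\lambda(x,-x).
\]
The term $\gamma$ is called the \emph{guard}.
\end{definition}

\begin{definition}\label{def:system}
Consider the following Sahlqvist conditions on $L^*$-atom structures.
\begin{enumerate}
\item[E1.] $\nabla$ is a master relation, and the $M$-conditions hold.
\item[E2.] $s$, $d$, $\iota$ are total functions, and
\[
\iota\then z?=\iota,\qquad\iota\then d=1?,\qquad z?\then d\then\iota=z?,\qquad(-z)?\then d\then s=(-z)?.
\]
\item[E3.] $\di Rf(x_1,\ldots,x_k)=f(\di Rx_1,\ldots,\di Rx_k)$, for $R\in\{s,\iota\}$ and each $k$-ary operator $f\in L$ ($k\geq0$).
\item[E4.] $z?\then B=z?\then\nabla\then z?$ and $s\then B=B\cup(B\then s)$.
\item[E5.] $\di K1=1$, \ $s\then K=K\then X$, \ $\nabla\subseteq X\then E$, \ and $\di Ex\leq[X]\di Ex$.
\item[E6.] $\lambda(x,y)\leq[E](x+y)$.
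\item[E7.] $z\leq[K]\lambda(0,0)$, \ $[X]\di H1=1$, \ and
\[
\lambda(x,y)\cdot\di X\big(\di H(x+y)\cdot-\lambda(x,y)\big)\leq0.
\]
\end{enumerate}
Let $\Sigma$ be the finite set of Sahlqvist inequalities expressing them. An \emph{evaluation system} is a non-empty $L^*$-atom structure that satisfies E1--E7 and in which $\nabla$ is universal.
\end{definition}

There is just one further axiom.

\begin{definition}
For $f\in L$, let $o_f$ be the sum of the states labelled $f$. Let $\chk$ be the sum of the states labelled `check'. Put
\[
\varepsilon(x)=\prod_{f\in L}\Big(o_f\to\big(x\leftrightarrow f(\di{c_1}x,\ldots,\di{c_k}x)\big)\Big),
\]
where $k$ is the arity of $f$. The \emph{evaluation axiom} is
\[
\chk\cdot\gamma(x)\cdot[B]\varepsilon(x)\;\leq\;\di{c_1}x.\tag{$*$}
\]
We say that $(*)$ \emph{holds for $Q$ at $w$} if, when $x$ is given the value $Q$, the point $w$ is in the right-hand side or is not in the left-hand side.
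\end{definition}

\subsection{Basic properties of evaluation systems}

Let $W$ be an evaluation system. For $t<\omega$ and $Q\subseteq W$, put
\[
\iota_t=s^t\circ\iota,\qquad Z_t=\im\iota_t,\qquad Q_t=\iota_t^{-1}[Q].
\]
A point is \emph{standard} if it lies in some $Z_t$.

\begin{lemma}\label{lem:levels}
Let $t<\omega$ and $Q\subseteq W$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The maps $\iota_t$ are injective, and the sets $Z_t$ are pairwise disjoint. Every non-standard point lies in $\im s^t$.
\item The map $Q\mapsto Q_t$ preserves the operations of $L$. Every subalgebra of $W^+$ is closed under this map and under $Q\mapsto\iota_t[Q]$.
\item $Z_t$ is contained in $q(t)$ and meets no other state, and $(\di{c_j}Q)_t=Q_{n_j(t)}$.
\item If $w\in Z_t$ then $B(w)=Z_0\cup\cdots\cup Z_t$.
\item $Z_t\subseteq\gamma(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By M1 and E2, $\iota$ is a bijection from $W$ to $z$, $s$ is a bijection from $W$ to $W\setminus z$, and $d$ inverts both. So the $\iota_t$ are injective, and $W$ is the disjoint union of $Z_0,\ldots,Z_{t-1}$ and $\im s^t$.

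(ii) We have $Q_t=\di\iota\di s^tQ$. Taking preimages under a total function preserves the boolean operations, and E3 covers the operators of $L$. For the last claim, $\iota[Q]=z\cdot\di dQ$ and $s[Q]=-z\cdot\di dQ$.

(iii) For each $w\in W$, apply Lemma~\ref{lem:run} to the sequence $\iota_0(w),\iota_1(w),\ldots$. It gives $\iota_t(w)\in q(t)$ and $c_j(\iota_t(w))=\{\iota_{n_j(t)}(w)\}$.

(iv) This follows from E4 by induction on $t$.

(v) By E5, $s^t\then K=K\then X^t$. So if $w\in Z_t$ then $K(w)\subseteq X^t[K[z]]$. By the first clause of E7, $K[z]\subseteq\lambda(\emptyset,\emptyset)\subseteq\lambda(Q,-Q)$. By the other two clauses, with $x=Q$ and $y=-Q$, every $X$-successor of a point of $\lambda(Q,-Q)$ is again in $\lambda(Q,-Q)$. Hence $K(w)\subseteq\lambda(Q,-Q)$.
\end{proof}

At the standard points, then, the evaluation axiom says exactly what we want.

\begin{proposition}\label{prop:standard}
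Let $W$ be an evaluation system and $\B$ a subalgebra of $W^+$. Then $\B\restr L\in\V$ if and only if $(*)$ holds for every $Q\in\B$ at every standard point.
\end{proposition}

\begin{proof}
Call $Q$ \emph{correct up to $t$} if
\[
Q_u=f(Q_{n_1(u)},\ldots,Q_{n_k(u)})
\]
whenever $u\leq t$ is labelled by a $k$-ary $f\in L$. In that case, by induction on $u\leq t$, the set $Q_u$ is the value of $\tau_u$ under the assignment $x_i\mapsto Q_i$.

By Lemma~\ref{lem:levels}(ii),(iii), if $u$ is labelled by $f\in L$ then $Z_u\subseteq\varepsilon(Q)$ iff the displayed equation holds. For all other $u$ we have $Z_u\subseteq\varepsilon(Q)$. So by part (iv), a point of $Z_t$ lies in $[B]\varepsilon(Q)$ iff $Q$ is correct up to $t$. Using parts (iii) and (v), we see that $(*)$ holds for $Q$ at all points of $Z_t$ iff the following is true:
\begin{itemize}
\item[$(\dagger)$] if $t$ is labelled `check' and $Q$ is correct up to $t$, then $Q_{n_1(t)}=W$.
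\end{itemize}

$(\Longrightarrow)$ Suppose that $\B\restr L\in\V$, and that $Q\in\B$ and $t$ satisfy the hypothesis of $(\dagger)$. All the $Q_i$ lie in $\B$, and $Q_{n_1(t)}$ is the value at them of $\tau_{n_1(t)}$. Since $\tau_{n_1(t)}=1$ is an axiom of $\V$, this value is $W$.

$(\Longleftarrow)$ Let $t$ be labelled `check', and take any assignment of the variables in $\B$. For $u\leq t$, let $b_u\in\B$ be the value of $\tau_u$. Put $Q=\bigcup_{u\leq t}\iota_u[b_u]$. By Lemma~\ref{lem:levels}(i),(ii), we have $Q\in\B$ and $Q_u=b_u$ for $u\leq t$. So $Q$ is correct up to $t$, and $(\dagger)$ gives $b_{n_1(t)}=W$. Thus $\B\restr L$ satisfies all the listed axioms.
\end{proof}

\subsection{Systems from algebras}

\begin{proposition}\label{prop:build}
Every $\A\in\V$ embeds in the $L$-reduct of a BAO satisfying $\Sigma$ and $(*)$.
\end{proposition}

\begin{proof}
We may suppose that $\A$ is non-trivial. Take an infinite set $I$ with $|I|\geq|\A_+|$, and a bijection $\beta:\omega\times I\to I$. Let $W=\omega\times I\times\A_+$. Call the sets $\{t\}\times\{i\}\times\A_+$ \emph{blocks}. Interpret the relations of $L$ so that $W$ is the disjoint union of its blocks, each a copy of $\A_+$. Let $\B$ be the set of all $Q\subseteq W$ whose intersection with each block is clopen in that block. Then $\B$ is an $L$-algebra isomorphic to $\A^{\omega\times I}$. So it lies in $\V$, and $\A$ embeds in it diagonally.

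We now interpret the other symbols. The \emph{time} of $(t,i,\mu)$ is $t$. Let $z$ be the set of points of time $0$, and let each state $q$ be the set of points whose time $t$ satisfies $q(t)=q$. Put
\begin{align*}
s(t,i,\mu)&=(t+1,i,\mu),&\iota(t,i,\mu)&=(0,\beta(t,i),\mu),\\
d(t+1,i,\mu)&=(t,i,\mu),&d(0,\beta(t,i),\mu)&=(t,i,\mu),\\
c_j(t,i,\mu)&=(n_j(t),i,\mu).
\end{align*}
Let $\nabla$ be universal, and let $B(w)$ be the set of points whose time is at most that of $w$. Conditions E1--E4 are immediate.

As $|W|=|I|$, we can fix a bijection from the blocks to the finite lists of points of $W$. We can also fix a bijection from the blocks to the pairs of finite subsets of $W$. A point \emph{codes} the list and the pair assigned to its block. Define:
\begin{itemize}
\item $K(w)$ is the set of points coding a list whose length is the time of $w$.
\item If $p$ codes the list $\ell$, then $E(p)$ is the set of entries of $\ell$, and $H(p)$ contains just the last entry of $\ell$, if there is one. $X(p)$ is the set of points coding an extension of $\ell$ by one entry. $\Lambda(p)$ is the set of points coding a pair $(F_0,F_1)$ with $F_0\cup F_1=E(p)$.
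\item If $p$ codes the pair $(F_0,F_1)$, then $P_0(p)=F_0$ and $P_1(p)=F_1$.
\end{itemize}
Then $p\in\lambda(Q,Q')$ iff $E(p)\subseteq Q\cup Q'$, and E5--E7 follow directly. So $W$ is an evaluation system. All its points are standard.

It remains to see that $\B$ is a subalgebra of $W^+$. The new constants are unions of blocks. The functions $s,d,\iota,c_j$ map blocks to blocks without changing the last coordinate, so their operators preserve $\B$. For every other new relation $R$, the set $R(w)$ depends only on the block of $w$, so $\di RQ$ is always a union of blocks. Hence $\B$ is a subalgebra, and it satisfies $\Sigma$. By Proposition~\ref{prop:standard} it satisfies $(*)$ as well.
\end{proof}

\section{Ultrafilters}\label{sec:ufs}

We now turn to the non-standard points. The next lemma is the heart of the matter. It uses only E6, and will be needed again for finite structures.

\begin{lemma}\label{lem:clopen}
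Let $\A$ be a BAO such that $\A_+$ satisfies E6. Let $U\subseteq\A_+$ be clopen and $S\subseteq\A_+$ closed. Suppose that every finite subset of $U$ is contained in $E(p)$ for some $p\in S$. If $Q\subseteq U$ and $S\subseteq\lambda(Q,U\setminus Q)$, then $Q\in\A$.
\end{lemma}

\begin{proof}
Since the relation $E$ is closed, the sets $\{p\in S\mid w\in E(p)\}$, for $w\in U$, are closed. By hypothesis they have the finite intersection property. So by compactness there is $p\in S$ with $U\subseteq E(p)$.

As $p\in\lambda(Q,U\setminus Q)$, there is $p'\in\Lambda(p)$ with $P_0(p')\subseteq Q$ and $P_1(p')\subseteq U\setminus Q$. Trivially $p\in\lambda(P_0(p'),P_1(p'))$, so E6 gives
\[
U\subseteq E(p)\subseteq P_0(p')\cup P_1(p').
\]
Hence $Q=P_0(p')$ and $U\setminus Q=P_1(p')$. Both sets are closed and $U$ is clopen, so $Q$ is clopen.
\end{proof}

\begin{proposition}\label{prop:nonstandard}
Let $\A$ be an $L^*$-BAO such that $\A_+$ is an evaluation system, and let $Q\subseteq\A_+$. If $\gamma(Q)$ contains a non-standard point, then $Q\in\A$.
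\end{proposition}

\begin{proof}
Let $w\in\gamma(Q)$ be non-standard. The set $K(w)$ is closed and contained in $\lambda(Q,-Q)$. By Lemma~\ref{lem:clopen} with $U=\A_+$, it suffices to find, for any points $w_1,\ldots,w_t$, some $p\in K(w)$ with $w_1,\ldots,w_t\in E(p)$.

By Lemma~\ref{lem:levels}(i), $w=s^t(w')$ for some $w'$. We use the four clauses of E5. By the first, there is $p_0\in K(w')$. By the third, we can choose $p_i\in X(p_{i-1})$ with $w_i\in E(p_i)$, for $i=1,\ldots,t$ in turn. By the fourth, $E(p_{i-1})\subseteq E(p_i)$, so $E(p_t)$ contains all the $w_i$. By the second, $s^t\then K=K\then X^t$, so $p_t\in K(w)$.
\end{proof}

\begin{proposition}\label{prop:variety}
Let $\V^*$ be the variety of $L^*$-BAOs defined by $\Sigma$ and $(*)$. Then $\V$ is the class of $L$-subreducts of members of $\V^*$. If $\V$ is canonical, so is $\V^*$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:build}, every member of $\V$ is such a subreduct. Now let $\A\in\V^*$. We must show that $\A\restr L\in\V$, and that $\A^\sigma\in\V^*$ if $\V$ is canonical. By Sahlqvist's theorem, $\A_+$ satisfies E1--E7. Varieties are closed under homomorphic images, subalgebras and products, so by Lemma~\ref{lem:master} we may suppose that $\A_+$ is an evaluation system.

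Since $\A$ is a subalgebra of $(\A_+)^+$ satisfying $(*)$, Proposition~\ref{prop:standard} gives $\A\restr L\in\V$.

Suppose that $\V$ is canonical. Then $\A^\sigma\restr L=(\A\restr L)^\sigma\in\V$. Let $Q\subseteq\A_+$ be arbitrary. By Proposition~\ref{prop:standard}, applied this time to $\A^\sigma$, the axiom $(*)$ holds for $Q$ at every standard point. Let $w$ be non-standard. If $w\notin\gamma(Q)$, then $(*)$ holds for $Q$ at $w$ trivially. If $w\in\gamma(Q)$, then $Q\in\A$ by Proposition~\ref{prop:nonstandard}, and $(*)$ holds for $Q$ because it is valid in $\A$. So $\A^\sigma$ satisfies $(*)$. It also satisfies $\Sigma$, so $\A^\sigma\in\V^*$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Canonical axiomatisations}

We are ready for our main theorem.

\begin{theorem}\label{thm:main}
Let $L$ be a finite signature and $\C$ a class of $L$-BAOs. The following are equivalent.
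\begin{enumerate}
\item $\C$ is a recursively axiomatisable quasivariety.
\item There is an equation $e$, in an expansion of $L$ by finitely many unary operators, such that $\C$ is the class of $L$-subreducts of the BAOs satisfying $e$.
\end{enumerate}
When these hold, $e$ can be chosen to be canonical if and only if $\C$ is canonical.
\end{theorem}

\begin{proof}
Assume (2). The class of subreducts of a variety is closed under subalgebras, products and ultraproducts, so it is a quasivariety. It is axiomatised by the $L$-quasi-equations that follow from $e$ and the BAO axioms, and these are recursively enumerable. Suppose that $e$ is canonical. If $\A$ embeds in $\B\restr L$ and $\B\models e$, then $\A^\sigma$ embeds in $\B^\sigma\restr L$ and $\B^\sigma\models e$. So $\C$ is canonical.

Now assume (1). We first reduce to the case of a variety. Write the axioms of $\C$ in the form $\sigma=1\Rightarrow\tau=1$. Add to $L$ a unary operator for a new relation $D$. Let $\V$ be the variety defined by the inequalities saying that $D$ is a master relation, together with $[D]\sigma\leq\tau$ for each axiom of $\C$. Then $\V$ is recursively axiomatisable.

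Observe that if $\di Da=1$ for all non-zero $a\in\A$, then $\A\in\V$ iff $\A\restr L\in\C$. Every member of $\C$ has an expansion of this form. Conversely, by Lemma~\ref{lem:master}, every $\A\in\V$ embeds in a product of algebras $\A_i\in\V$ of this form, so $\A\restr L\in\C$. Hence $\C$ is the class of $L$-reducts of members of $\V$. Suppose that $\C$ is canonical. Then $\A_i^\sigma\restr L\in\C$, and $D$ is universal on $(\A_i)_+$, so $\A_i^\sigma\in\V$ by the same observation. Therefore $\A^\sigma\cong\prod_i\A_i^\sigma\in\V$, and $\V$ is canonical.

By Lemma~\ref{lem:list} and Proposition~\ref{prop:variety}, $\V$ is the class of subreducts of a variety $\V^*$ defined by one equation, and $\V^*$ is canonical if $\V$ is. So $\C$ is the class of $L$-subreducts of $\V^*$.

Finally, we eliminate the auxiliary constants. Replace each such constant $c$ in the equation by $\di{R_c}1$, for a new unary operator $\di{R_c}$. Every model of the new equation defines a model of the old one with the same $L$-reduct, and this commutes with canonical extensions. Every model of the old equation arises in this way, by putting $\di{R_c}x=c\cdot x$. So the new equation has the same $L$-subreducts, and is canonical if the old one was.
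\end{proof}

\begin{corollary}
A normal modal logic with finitely many modalities is recursively enumerable and canonical if and only if it has a conservative extension, with finitely many further modalities, that is axiomatised by one canonical formula.
\end{corollary}

\begin{proof}
For the forward direction, apply Theorem~\ref{thm:main} to the variety of the logic. Conversely, given such an extension, the variety of the logic consists of the homomorphic images of the subreducts of the algebras of the extension. So it is recursively axiomatisable and canonical.
\end{proof}

\begin{corollary}
Every recursively axiomatisable barely canonical variety of finite signature is the class of subreducts of a variety defined by one canonical equation. This applies to the representable relation algebras and, for finite $n\geq3$, to the representable $n$-dimensional cylindric, diagonal-free, polyadic and polyadic equality algebras.
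\end{corollary}

\begin{proof}
The first claim is a case of Theorem~\ref{thm:main}. The named varieties are barely canonical by \cite{HV05,BH13}. They are recursively axiomatisable because an equation holds in the relevant set algebras iff a first-order sentence computed from it is valid.
\end{proof}

A variety is \emph{elementarily generated} if it is generated by the complex algebras of an elementary class of atom structures. It is shown in \cite{GHV03} that there are canonical varieties of bimodal algebras that are not elementarily generated, with equational theories of every degree of unsolvability. In particular, there is one with a decidable equational theory.

\begin{corollary}\label{cor:fine}
There is a canonical equation whose variety is not elementarily generated.
\end{corollary}

\begin{proof}
Let $\V$ be the variety just mentioned, with signature $L$, and let $e$ be a canonical equation given by Theorem~\ref{thm:main}. Suppose that the variety of $e$ is generated by the complex algebras of the models of a first-order theory $T$. Let $T_0$ be the set of consequences of $T$ that mention only the relations of $L$.

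An $L$-equation that fails in $\V$ fails in the complex algebra of a model of $T$, and so in that of a model of $T_0$. If an $L$-equation holds in $\V$, then $T$ entails its standard first-order translation, in which the variables become new unary predicates. By Craig interpolation, so does $T_0$. Thus $\V$ is generated by the complex algebras of the models of $T_0$, a contradiction.
\end{proof}

\subsection{Finite atom structures}

The structures of Proposition~\ref{prop:build} are infinite. For finite structures we use the machine differently. It now controls the length of the lists, letting them grow very slowly with the size of the structure. Any unbounded rate of growth is enough for Lemma~\ref{lem:clopen}.

\begin{theorem}\label{thm:finite}
Let $e$ be an equation in a finite signature $L$, and let $r:\omega\to\omega\setminus\{0\}$ be computable, non-decreasing and unbounded. Then there are a canonical equation $e^r$, in a finite signature, and an algorithm that converts each $L$-atom structure $F$ with domain $n\geq2$ into a finite atom structure $F^r$ in time $n^{O(r(n))}$, such that
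\[
F^+\models e\iff(F^r)^+\models e^r.
\]
\end{theorem}

\begin{proof}
Write $e$ as $\tau(x_1,\ldots,x_k)=1$. Let $M$ be a machine that does the following for $m=1,2,\ldots$ in turn. It finds the least $n$ with $r(n)\geq m$, runs for at least $n$ more steps, and then passes once through a special state $\tick$. Let $\rho(t)$ be the number of ticks before time $t$. Then $\rho$ is unbounded, and $\rho(t)\leq r(t)$.

Expand $L$ by the symbols associated with $M$, a constant $v$, and unary operators for $\nabla,B,K,Y,E,\Lambda,P_0,P_1$. Consider these Sahlqvist conditions.
\begin{enumerate}
\item[F1.] $\nabla$ is a master relation, $\di\nabla z=1$, and the $M$-conditions and E6 hold.
\item[F2.] $z?\then B\subseteq1?$, \ $s\then B\subseteq B\cup s$, \ and $(-\di s1)?\then\nabla\then v?\subseteq B$.
\item[F3.] $z\leq\di K1$, \ $(\di s1)?\then K\subseteq s\then K$, \ and $Y\then E\subseteq E$.
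\item[F4.] $\tick\cdot\di s1\cdot\di Ky\cdot\di\nabla(v\cdot x)\leq\di s\di K(\di Yy\cdot\di Ex)$.
\end{enumerate}
Let $e^r$ be an equation equivalent to the inequalities expressing F1--F4 together with
\[
v\cdot\prod_{i=1}^k[\nabla][K]\lambda(v\cdot x_i,\;v\cdot-x_i)\;\leq\;\tau(v\cdot x_1,\ldots,v\cdot x_k).\tag{$**$}
\]

\medskip
\textbf{Step 1: $e^r$ is canonical.} Let $\A\models e^r$. Then $\A_+$ satisfies F1--F4, and by Lemma~\ref{lem:master} we may suppose that it is non-empty and that $\nabla$ is universal. Take $Q_1,\ldots,Q_k\subseteq\A_+$ for which the left-hand side of $(**)$ is non-empty. It suffices to show that each $v\cap Q_i$ is clopen. For then $(**)$ holds for these elements of $\A$, and neither side changes when $Q_i$ is replaced by $v\cap Q_i$.

By F1 there is $w_0\in z$. Put $w_{t+1}=s(w_t)$ for as long as this is defined. By F2 and induction, $B(w_t)\subseteq\{w_0,\ldots,w_t\}$. If the sequence stops at $w_t$, then $v\subseteq B(w_t)$ by the last clause of F2. So $v$ is a finite clopen set, and all its subsets are clopen.

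Suppose instead that the sequence is infinite. By Lemma~\ref{lem:run}, $w_t\in\tick$ for infinitely many $t$. By F3, the sets $K(w_t)$ are non-empty and increase with $t$. Let $w_t\in\tick$, $p\in K(w_t)$ and $w\in v$. Condition F4, with $y=\{p\}$ and $x=\{w\}$, gives $p'\in K(w_{t+1})$ with $p\in Y(p')$ and $w\in E(p')$. By F3, $E(p)\subseteq E(p')$. It follows that every finite subset of $v$ is contained in $E(p)$ for some $p$ in $S=K[\A_+]$. This set $S$ is closed, being a projection of a closed relation on a compact space. As the left-hand side of $(**)$ is non-empty, $S\subseteq\lambda(v\cap Q_i,v\setminus Q_i)$ for each $i$. By Lemma~\ref{lem:clopen}, $v\cap Q_i$ is clopen.

\medskip
\textbf{Step 2: the structure $F^r$.} Let $S$ be the set of subsets of $n$ of size at most $\rho(n-1)$. The domain of $F^r$ is the disjoint union of $n$, $S$ and $S\times S$. The relations of $L$ are exactly those of $F$. Put $v=n$ and $z=\{0\}$, and let $\nabla$ be universal.

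On $n$, let $s$ and $d$ be the partial successor and predecessor functions. For $t<n$, put $t$ in the state $q(t)$, and let
\[
c_j(t)=\{n_j(t)\},\qquad B(t)=\{0,\ldots,t\},\qquad K(t)=\{p\in S\mid|p|\leq\rho(t)\}.
\]
For $w\notin n$, let $B(w)=n$. For $p\in S$, let $E(p)=p$, let $Y(p)$ be the set of subsets of $p$, and let $\Lambda(p)=\{(p_0,p_1)\in S\times S\mid p_0\cup p_1=p\}$. Finally, let $P_i((p_0,p_1))=p_i$ for $i=0,1$. No other pairs are related.

Conditions F1--F3 are immediate. For F4, if $t<n-1$ is a tick, $p\in K(t)$ and $w<n$, then $p\cup\{w\}\in K(t+1)$. Every $p\in S$ can be divided according to any subset of $n$, so the product in $(**)$ is always $1$. Also, $Q\mapsto Q\cap n$ is an $L$-homomorphism from $(F^r)^+$ onto $F^+$. Hence $(**)$ is valid in $(F^r)^+$ iff $F^+\models e$.

Since $|S|\leq(n+1)^{r(n)}$, we can write down $F^r$ in time $n^{O(r(n))}$ after simulating $n$ steps of $M$.
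\end{proof}

For an equation $e$, let $\mathrm{Fin}(e)$ be the problem of deciding whether $F^+\models e$, given a finite atom structure $F$ by the tables of its relations. This problem is always in coNP. Part (1) of the next corollary uses delayed diagonalisation, in the manner of Ladner \cite{Lad75}.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item $\mathrm{P}\neq\mathrm{NP}$ if and only if there is a canonical equation $e$ with $\mathrm{Fin}(e)\notin\mathrm{P}$.
\item There is a canonical equation $e$ such that $\mathrm{Fin}(e)$ has no circuits of constant depth and polynomial size.
\end{enumerate}
\end{corollary}

\begin{proof}
Regard a graph as an atom structure with its edge relation $R$ and the universal relation $D$. Let $e_3$ be the equation $[D]\sum_{i<3}(x_i\cdot[R]{-x_i})=0$. It holds in the complex algebra iff the graph is not $3$-colourable.

(1) If $\mathrm{P}=\mathrm{NP}$, then every $\mathrm{Fin}(e)$ is in $\mathrm{P}$. Assume that $\mathrm{P}\neq\mathrm{NP}$. Effectively enumerate all pairs $(T_m,a_m)$, for $m\geq1$, consisting of a Turing machine and a positive integer. Put $N_1=2$. Given $N_m$, search for a graph with some number $n\geq N_m$ of vertices on which $T_m$ fails to decide $3$-colourability correctly within $n^{a_mm}$ steps. The search is effective, and it succeeds because $3$-colourability is not in $\mathrm{P}$. Put $N_{m+1}=n+1$.

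Let $r(n)=m$ for $N_m\leq n<N_{m+1}$, and $r(0)=r(1)=1$. Then $r$ is computable, non-decreasing and unbounded. By construction, $3$-colourability cannot be decided in time $n^{O(r(n))}$. By Theorem~\ref{thm:finite}, $e_3^r$ is canonical and $\mathrm{Fin}(e_3^r)\notin\mathrm{P}$.

(2) Take $r(n)=\lceil\log_2(n+2)\rceil$. For fixed $n$, each entry in the tables of $F^r$ is either constant or an entry in the tables of $F$. So circuits of the stated kind for $\mathrm{Fin}(e_3^r)$ would give constant-depth circuits of size $n^{O(\log n)}$ for $3$-colourability. Parity reduces to $3$-colourability by circuits of constant depth and polynomial size, since the latter problem is NP-complete under first-order reductions \cite{Imm99}. This contradicts H\aa stad's theorem \cite{Has86} that constant-depth circuits for the parity of $n$ bits have size $2^{n^{\Omega(1)}}$.
\end{proof}

\section{Conclusion}\label{sec:end}

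We have seen that, for recursively axiomatisable classes of finite signature, canonicity can always be concentrated in one equation, once auxiliary operators are allowed. Bare canonicity is therefore a property of a class together with its signature.

Our results have some limits. They give no criterion for bare canonicity in a fixed signature, which is what was asked for in \cite{BH13}. The auxiliary operators are chosen for coding purposes, and on algebras of relations they need not be invariant under permutations of the base. So Theorem~\ref{thm:main} does not bear on the finitisation problem of algebraic logic. We have made no attempt to minimise their number, and we do not know whether one unary operator always suffices. Finally, the padding in Theorem~\ref{thm:finite} is not polynomial, and the proof of canonicity depends on this. We do not know whether there is a canonical equation $e$ for which $\mathrm{Fin}(e)$ is coNP-complete.

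\end{document}
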